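\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,braket,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}
\title{\Large A Short Achievability Proof for Quantum $X$-Secure $T$-Private\\
Information Retrieval From MDS Coded Storage With\\
Unresponsive and Byzantine Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Jafar established an achievable rate for quantum $X$-secure $T$-private
information retrieval from MDS coded storage with $E$ unresponsive and $B$
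Byzantine servers. We give a short, self-contained proof of their theorem. The
servers share the uniform superposition of a Reed--Solomon code and write their
classical answers into it as shifts and phases. Given two executions with
different desired messages, and any $E+2B$ servers, one explicit polynomial
defines a unitary that avoids those servers and has different eigenvalues on
the two executions. Different messages therefore reach the user in orthogonal
subspaces, whatever the faulty servers do. The proof needs no reduction to
Pauli errors, no syndrome decoding and no Cauchy--Vandermonde matrices. One
protocol covers all three regimes of the theorem, with no increase in field
size.
\end{abstract}

\begin{IEEEkeywords}
Byzantine servers, coded storage, entanglement, private information retrieval.
\end{IEEEkeywords}

\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} lets a user download one of $K$
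messages from $N$ servers while hiding which one. If the servers share
entanglement and answer with quantum systems, a downloaded qubit can be worth
twice as much as a downloaded bit \cite{SH,ASH,Nsum}. Lu and Jafar \cite{LJ}
showed that this gain survives a demanding combination of constraints, which
they call Q-E-B-MDS-X-TPIR. Each server holds a $1/K_c$ fraction of the data,
any $X$ servers are ignorant of the data, and any $T$ servers are ignorant of
the user's choice. In addition, $E$ servers may stay silent and $B$ unidentified
servers may tamper with their quantum systems. This paper gives a simpler proof
of their achievability theorem.

\subsection{Challenges and Contributions}
The proof in \cite{LJ} embeds two cross subspace alignment (CSA) codes in a CSS
code and follows the received state through a syndrome decoder. That route has
three difficulties, which we avoid as follows.
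\begin{enumerate}
\item \emph{Arbitrary attacks.} To follow the decoder, one must show that its
measurement turns any attack into a Pauli error \cite[Lemma 1]{LJ}. We compare
two executions instead. A unitary that avoids the faulty servers of both commutes
with both attacks, so the attacks never have to be expanded or identified.

\item \emph{Separating the message from the errors.} In \cite[Lemmas 2 and
3]{LJ} the syndrome is shown to determine the message and the errors together,
using the invertibility of Cauchy--Vandermonde matrices. We need only one
symbol on which the two messages differ. A product of linear factors isolates it
(Lemma~\ref{lem:poly}).

\item \emph{Three regimes.} The CSS code of \cite{LJ} requires interference to
fill at least half of the answer space. The other regimes are handled there by
raising the privacy level, with a modification for odd $N$, or by reverting to a
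classical scheme. We use one shared state throughout. Its shifts always carry
the full classical load, and its phases carry as many further symbols as fit.
\end{enumerate}
Beyond Lagrange interpolation and the basic formalism of quantum channels, every
fact that we use is proved below.

\subsection{Comparison to related works}
The closest work is \cite{LJ}, which has the only other proof of the full
theorem known to us. The rate is theirs, and so is the design that places two
robust CSA instances in shifts and phases with dual Reed--Solomon weights. That
design builds on \cite{SH,ASH,Nsum}. When interference fills at least half of
the answer space, our shared state is one of the states allowed in \cite{LJ}. Our
storage and queries are, up to scaling, those of Jia and Jafar \cite{JJ}, which
extend \cite{JSJ}.

Nomeir, Aytekin and Ulukus obtained the case $K_c=1$, $E=0$ independently of
\cite{LJ} in \cite{NAU1}. They use the $N$-sum box \cite{Nsum}, a search over
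Byzantine sets, a Pauli expansion and three regimes. Their later paper
\cite{NAU2} adds symmetric privacy and eavesdroppers, which we do not consider.

Our tools are also known. Superpositions of polynomials appear in
\cite{AB,CGL}, and Lemma~\ref{lem:eigen} is the usual stabilizer property of
CSS states \cite{CS,Steane}. Decoding by orthogonality is the part of the
Knill--Laflamme criterion \cite{KL} that concerns classical messages; see
\cite{GLZ}. Trading one quantum error for two erasures goes back to \cite{GBP}.
The polynomial in Lemma~\ref{lem:poly} is an erasure locator in the sense of
Forney \cite{Forney}. Our contribution is the short argument assembled from these
tools, and its uniform treatment of the regimes.

\subsection{Organization}
Sections~\ref{sec:prelim} and \ref{sec:problem} fix the notation and the model,
and Section~\ref{sec:main} states the theorem. The classical half of the proof
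is in Section~\ref{sec:classical} and the quantum half is in
Section~\ref{sec:quantum}. Section~\ref{sec:conclusion} contains closing
comments.

\section{Preliminaries}\label{sec:prelim}
\subsection{Miscellaneous}
Write $[n]=\{1,\dots,n\}$, and let $\cP_k$ be the space of polynomials in
$\Fq[x]$ of degree less than $k$, with $\cP_0=\{0\}$. Fix a nontrivial additive
character $\chi$ of $\Fq$. For prime $q$ one may take
$\chi(a)=e^{2\pi\sqrt{-1}\,a/q}$.

\subsection{Polynomial Interpolation}
Let $\alpha_1,\dots,\alpha_N\in\Fq$ be distinct. For a rational function $h$
with no pole at these points, put $h(\bm\alpha)=(h(\alpha_1),\dots,h(\alpha_N))$
and
\begin{equation}
\Lambda(h)=\sum_{n\in[N]}v_nh(\alpha_n),\qquad
v_n=\prod_{j\ne n}(\alpha_n-\alpha_j)^{-1}.
\end{equation}
Lagrange's formula reads
$h(x)=\sum_nv_nh(\alpha_n)\prod_{j\ne n}(x-\alpha_j)$ for $h\in\cP_N$. Comparing
coefficients of $x^{N-1}$ gives
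\begin{equation}\label{eq:zero}
\Lambda(h)=0\qquad\text{for all }h\in\cP_{N-1}.
\end{equation}
Taking $h=1$ and $x=f\notin\{\alpha_1,\dots,\alpha_N\}$ gives
\begin{equation}\label{eq:nonzero}
\Lambda\Big(\frac1{x-f}\Big)=-\prod_{n\in[N]}(f-\alpha_n)^{-1}\ne0.
\end{equation}

\subsection{Quantum Information}
Consider $N$ qudits with basis $\{\ket{\mathbf y}:\mathbf y\in\Fq^N\}$. For $h$
as above, define the shift and phase unitaries
\begin{equation}\label{eq:XZ}
\sX_h\ket{\mathbf y}=\ket{\mathbf y+h(\bm\alpha)},\qquad
\sZ_h\ket{\mathbf y}=\chi\Big(\sum_{n}v_nh(\alpha_n)y_n\Big)\ket{\mathbf y}.
\end{equation}
Each is a tensor product over the qudits. Its $n$th factor depends on $h$ only
through $h(\alpha_n)$, and is the identity if $h(\alpha_n)=0$.

An operator is \emph{supported on} $\cS\subset[N]$ if it acts as the identity on
the systems of all servers outside $\cS$. Operators supported on disjoint sets
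commute. A quantum channel on the systems of $\cS$ has the Kraus form
$\rho\mapsto\sum_jM_j\rho M_j^\dagger$, with every $M_j$ supported on $\cS$.

\section{Problem Statement}\label{sec:problem}
We use the model of \cite{LJ}, with integers $K,K_c\ge1$ and $X,T,E,B\ge0$. The
messages $W_1,\dots,W_K$ are independent and uniform on a finite set $\cW$. The
messages, the storage randomness $Z$ and the user's randomness $Z'$ are mutually
independent.

\subsection{Classical Setting}
\noindent\textbf{MDS and $X$-Secure Storage:} Server $n$ holds a function $S_n$
of $(W_{[K]},Z)$ whose size and entropy both equal $(K/K_c)\log|\cW|$. Any
$K_c+X$ of the $S_n$ must determine $W_{[K]}$. Any $X$ of them must be jointly
independent of $W_{[K]}$.

\noindent\textbf{Queries:} To obtain $W_\theta$, the user sends each server a
function of $(\theta,Z')$. The joint distribution of the storage and queries at
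any $T$ servers must not depend on $\theta$.

\subsection{Quantum Setting}
\noindent\textbf{Shared Entanglement:} Each server holds a $\mathsf d$-dimensional
part of a fixed joint state. The user holds no part of it.

\noindent\textbf{Answers:} An honest server applies to its part a channel
determined by its storage and query, and sends the result. There are sets $\cE$
of unresponsive servers and $\cB$ of Byzantine servers, possibly overlapping,
with $|\cE|\le E$ and $|\cB|\le B$. The servers in $\cE\cup\cB$ apply an
arbitrary joint channel to their parts, and the parts in $\cE$ are lost.

\noindent\textbf{Decoding:} Knowing $\theta$, $Z'$ and $\cE$, but not $\cB$, the
user measures the systems that arrive. The rate
$R^Q=\log|\cW|/(N\log\mathsf d)$ is \emph{achievable} if some scheme of this
rate outputs $W_\theta$ with probability one, for all $\theta,\cE,\cB$ and all
channels of the faulty servers.

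We abbreviate
\begin{equation}
V=K_c+X+T-1,\qquad D=E+2B,
\end{equation}
and assume $N-D>V$, as does every case of the theorem. Set
\begin{equation}\label{eq:L}
L_1=N-V-D,\qquad L_2=\max\{0,\ \min(V,N-V)-D\}\le L_1.
\end{equation}
Let $q\ge N+L_1$ be any prime power, and fix distinct elements
$\alpha_1,\dots,\alpha_N,f_1,\dots,f_{L_1}$ of $\Fq$.

\section{Main Results}\label{sec:main}
\begin{theorem}[Lu and Jafar {\cite[Theorem 1]{LJ}}]\label{thm:main}
For Q-E-B-MDS-X-TPIR with $N$ servers and any number of messages, the following
rate is achievable:
\begin{equation}
R^Q=\begin{cases}
\dfrac{2(N-D-V)}{N}, & N-D>V\ge N/2,\\[2ex]
\max\Big(\dfrac{N-2D}{N},\dfrac{N-D-V}{N}\Big), & N-D\ge N/2>V,\\[2ex]
\dfrac{N-D-V}{N}, & N/2>N-D>V.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Section~\ref{sec:quantum} shows that Protocol~\ref{proto} achieves
$(L_1+L_2)/N$. If $V\ge N/2$, then $L_2=L_1$, which is the first case. If
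$V<N/2$, then $L_2=\max(0,V-D)$, so $L_1+L_2=\max(N-D-V,\,N-2D)$. This is the
second case. In the third case $D>N/2>V$, so $L_2=0$.
\end{proof}

\begin{remark}
The first case is printed in \cite[Theorem 1]{LJ} with numerator
$2(N-E-2B-K_c-X+1)$. The missing $-T$ is a misprint: the rate derived at the end
of \cite[Section VII]{LJ} is the one stated here. For $N=2$, $K_c=T=1$ and
$X=E=B=0$ the printed expression equals $2$. This is impossible, because at most
$\mathsf d^N$ states in dimension $\mathsf d^N$ can be perfectly distinguished.
\end{remark}

\section{Classical Answers: CSA Code}\label{sec:classical}
\subsection{Example: $E=0$, $B=1$, $K_c=1$, $X=1$, $T=2$ with $N=6$ Servers}
\label{sec:example}
Here $V=3$, $D=2$ and $L_1=L_2=1$. Take $q=7$, $\alpha_n=n$ and $f_1=0$. The
desired message has two symbols $w_1,w_2$. The code described next lets server
$n$ compute $A_1(n)$ and $A_2(n)$, where $A_i\in w_i/x+\cP_3$.

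Suppose that we distrust servers $1$ and $2$, and let $G=(x-1)(x-2)$. Then
$GA_i\in2w_i/x+\cP_5$, so \eqref{eq:zero} and \eqref{eq:nonzero} give
$\Lambda(GA_i)=2w_i$. This sum reveals $w_i$ and gives zero weight to both
suspects.

\subsection{Storage, Queries and Answers}
Message $k$ consists of symbols $w_k(i,l,\kappa)\in\Fq$, indexed by an instance
$i\in\{1,2\}$, a layer $l\in[L_i]$ and a round $\kappa\in[K_c]$. Let
$\mathbf w_{i,l,\kappa}\in\Fq^K$ list this symbol for all $K$ messages, and let
$\mathbf e_\theta\in\Fq^K$ be the $\theta$th unit vector. The randomness consists
of independent uniform vectors of polynomials $Z_{i,l}\in(\cP_X)^K$ and
$Z'_{i,l,\kappa}\in(\cP_T)^K$. Define
\begin{align}
F_{i,l}(x)&=\sum_{j\in[K_c]}(x-f_l)^{j-1}\mathbf w_{i,l,j}
            +(x-f_l)^{K_c}Z_{i,l}(x),\label{eq:F}\\
Q_{i,l,\kappa}(x)&=(x-f_l)^{-\kappa}\mathbf e_\theta+Z'_{i,l,\kappa}(x),
            \label{eq:Q}\\
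A_{i,\kappa}(x)&=\sum_{l\in[L_i]}F_{i,l}(x)^\top Q_{i,l,\kappa}(x).
\end{align}
Server $n$ stores all $F_{i,l}(\alpha_n)$ and receives all
$Q_{i,l,\kappa}(\alpha_n)$, so it can compute every $A_{i,\kappa}(\alpha_n)$.
If $L_2=0$, then $A_{2,\kappa}=0$.

The entries of $F_{i,l}$ have degree at most $K_c+X-1$. Hence
$F_{i,l}^\top Z'_{i,l,\kappa}$ and the polynomial part of
$(x-f_l)^{-\kappa}F_{i,l}^\top\mathbf e_\theta$ both lie in $\cP_V$. It follows
that
\begin{equation}\label{eq:A}
A_{i,\kappa}\in\sum_{l\in[L_i]}\sum_{j\in[\kappa]}
\frac{w_\theta(i,l,j)}{(x-f_l)^{\kappa-j+1}}+\cP_V.
\end{equation}

From now on $\theta$ is fixed. An \emph{execution} is a realization of
$(W_{[K]},Z,Z')$.

\begin{lemma}\label{lem:poly}
Consider two executions with desired messages $w_\theta\ne\tilde w_\theta$ and
answer functions $A_{i,\kappa}$ and $\tilde A_{i,\kappa}$. Let $\cS\subset[N]$
with $|\cS|\le D$. There are $i$, $\kappa$ and a polynomial $G$ such that
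\begin{enumerate}
\item $G(\alpha_n)=0$ for all $n\in\cS$;
\item $G\in\cP_{N-V}$, and also $G\in\cP_V$ if $i=2$;
\item $\chi(\Lambda(GA_{i,\kappa}))\ne\chi(\Lambda(G\tilde A_{i,\kappa}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $(i,l,\kappa)$ with $w_\theta(i,l,\kappa)\ne\tilde w_\theta(i,l,\kappa)$
and $\kappa$ as small as possible. Put
$\delta_m=w_\theta(i,m,\kappa)-\tilde w_\theta(i,m,\kappa)$, so that
$\delta_l\ne0$. The terms with $j<\kappa$ in \eqref{eq:A} are the same in both
executions, so
\[
\Delta:=A_{i,\kappa}-\tilde A_{i,\kappa}\in
\sum_{m\in[L_i]}\frac{\delta_m}{x-f_m}+\cP_V.
\]
Take
\begin{equation}\label{eq:G}
G(x)=\prod_{n\in\cS}(x-\alpha_n)\prod_{m\in[L_i]\setminus\{l\}}(x-f_m).
\end{equation}
Property 1 is clear. Since $\deg G<D+L_i$ and $L_i\ge1$, property 2 follows
from \eqref{eq:L}. Multiplication by $G$ cancels every pole of $\Delta$ except
$f_l$, and it maps $\cP_V$ into $\cP_{N-1}$. Thus
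\[
G\Delta\in\frac{\delta_lG(f_l)}{x-f_l}+\cP_{N-1},\qquad \delta_lG(f_l)\ne0.
\]
By \eqref{eq:zero} and \eqref{eq:nonzero}, $\Lambda(G\Delta)\ne0$. Multiply $G$
by a constant so that $\chi(\Lambda(G\Delta))\ne1$. This gives property 3 and
preserves the other two.
\end{proof}

\section{Protocol for Q-E-B-MDS-X-TPIR}\label{sec:quantum}
\subsection{The Protocol}
\begin{protocol}\label{proto}
Each server holds $K_c$ qudits, one for each round.
\begin{enumerate}
\item \textbf{Share Entanglement:} The $N$ qudits of each round start in the
state
\begin{equation}
\ket\Phi=q^{-V/2}\sum_{P\in\cP_V}\ket{P(\bm\alpha)}.
\end{equation}

\item \textbf{Storage, Queries, Answers:} Storage and queries are those of
Section~\ref{sec:classical}. In round $\kappa$, server $n$ applies the $n$th
tensor factor of $\sX_{A_{1,\kappa}}\sZ_{A_{2,\kappa}}$, which requires only
$A_{1,\kappa}(\alpha_n)$ and $A_{2,\kappa}(\alpha_n)$. The \emph{honest state} of
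the execution is
\begin{equation}
\ket\Psi=\bigotimes_{\kappa\in[K_c]}\sX_{A_{1,\kappa}}\sZ_{A_{2,\kappa}}\ket\Phi.
\end{equation}

\item \textbf{Decoding:} For $w\in\cW$, let $\cH_w$ be the span of all vectors
$M\ket\Psi$, where $\ket\Psi$ is the honest state of an execution with
$W_\theta=w$, and $M$ is an operator supported on $\cE\cup\cB'$ for some $\cB'$
with $|\cB'|\le B$. These subspaces depend only on $\theta$ and $\cE$, and
Lemma~\ref{lem:orth} shows that they are mutually orthogonal. The user replaces
each missing qudit by $\ket0$, measures which $\cH_w$ contains the state, and
outputs $w$. On the orthogonal complement of their sum, the output is arbitrary.
\end{enumerate}
\end{protocol}

The example of Section~\ref{sec:example} shows why this works. There the honest
state is an eigenvector of $\sZ_G$ with eigenvalue $\chi(2w_1)$, and of
$\sX_{-G}$ with eigenvalue $\chi(2w_2)$. Neither operator touches servers $1$
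and $2$. An attack by server $1$ on one message therefore cannot imitate an
attack by server $2$ on another.

\subsection{Analysis of the Protocol}
\subsubsection{Honest Answers}
In each round, the classical sums $\Lambda(GA_{i,\kappa})$ appear as eigenvalues.

\begin{lemma}\label{lem:eigen}
Let $\ket\psi=\sX_{A_1}\sZ_{A_2}\ket\Phi$, where $A_1,A_2$ have no pole at any
$\alpha_n$. Then
\begin{align}
\sZ_G\ket\psi&=\chi(\Lambda(GA_1))\ket\psi&&\text{for }G\in\cP_{N-V},
\label{eq:eigZ}\\
\sX_{-G}\ket\psi&=\chi(\Lambda(GA_2))\ket\psi&&\text{for }G\in\cP_V.
\label{eq:eigX}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:XZ},
\[
\ket\psi=q^{-V/2}\sum_{P\in\cP_V}\chi(\Lambda(PA_2))\ket{(P+A_1)(\bm\alpha)}.
\]
The operator $\sZ_G$ multiplies the term indexed by $P$ by
$\chi(\Lambda(GP)+\Lambda(GA_1))$. For $G\in\cP_{N-V}$ we have $\Lambda(GP)=0$
by \eqref{eq:zero}, which proves \eqref{eq:eigZ}. The operator $\sX_{-G}$
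replaces $P$ by $P-G$ inside the ket. For $G\in\cP_V$, the substitution
$P\mapsto P+G$ in the sum proves \eqref{eq:eigX}.
\end{proof}

\subsubsection{Corrupted Answers}
Fix an execution, with honest state $\ket\Psi$. Any channel of the faulty servers
can be written as their honest unitaries followed by another channel, which
first undoes those unitaries. Discarding the qudits of $\cE$ and replacing them
by $\ket0$ is a further channel on $\cE$. So the user measures a state
\[
\sum_jM_j\ket\Psi\bra\Psi M_j^\dagger
\]
with every $M_j$ supported on $\cE\cup\cB$. Each vector $M_j\ket\Psi$ lies in
$\cH_{W_\theta}$ by definition. This holds even if the attack acts jointly on all
rounds and depends on the entire execution.

\subsubsection{Decoding}
The output is therefore $W_\theta$ with probability one, provided that the
measurement exists. The next lemma shows that it does.

\begin{lemma}\label{lem:orth}
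If $w\ne\tilde w$, then $\cH_w\perp\cH_{\tilde w}$.
\end{lemma}
\begin{proof}
Take spanning vectors $M\ket\Psi$ of $\cH_w$ and $\tilde M\ket{\tilde\Psi}$ of
$\cH_{\tilde w}$. Both $M$ and $\tilde M$ are supported on a set
$\cS=\cE\cup\cB'\cup\cB''$ of size at most $E+2B=D$. Apply Lemma~\ref{lem:poly}
to the two executions and $\cS$ to obtain $i,\kappa,G$. Let $U$ act on the qudits
of round $\kappa$ as $\sZ_G$ if $i=1$, and as $\sX_{-G}$ if $i=2$.

By properties 2 and 3 and Lemma~\ref{lem:eigen}, we have
$U\ket\Psi=\mu\ket\Psi$ and $U\ket{\tilde\Psi}=\tilde\mu\ket{\tilde\Psi}$ with
$\mu\ne\tilde\mu$. By property 1, $U$ is supported outside $\cS$, so it commutes
with $M$ and $\tilde M$. Hence $M\ket\Psi$ and $\tilde M\ket{\tilde\Psi}$ lie in
different eigenspaces of the unitary $U$, and they are orthogonal.
\end{proof}

\subsubsection{MDS, Security and Privacy}
A server stores $K(L_1+L_2)$ independent uniform symbols, which is a $1/K_c$
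fraction of the data. Any $K_c+X$ servers can interpolate each $F_{i,l}$ and
read the messages from its expansion in powers of $x-f_l$.

The values of a uniform element of $\cP_k$ at up to $k$ distinct points are
independent and uniform. Since $\alpha_n\ne f_l$, the last term of \eqref{eq:F}
is thus a one-time pad for any $X$ servers. Likewise, the last term of
\eqref{eq:Q} makes the queries of any $T$ servers uniform and independent of the
storage, for every $\theta$. The shared state is fixed in advance and carries no
information.

Finally, $|\cW|=q^{K_c(L_1+L_2)}$ and $\mathsf d=q^{K_c}$, so the rate is
\begin{equation}
R^Q=\frac{K_c(L_1+L_2)}{K_cN}=\frac{L_1+L_2}{N}.
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}
The rate of Lu and Jafar follows from one observation. The polynomial
\eqref{eq:G} separates two desired messages while ignoring any $E+2B$ servers,
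and it can be applied either to the shifts or to the phases of a Reed--Solomon
superposition. The two degree limits in Lemma~\ref{lem:eigen} account for all
three regimes. Like the original theorem, our result concerns achievability
alone. We make no claim about the optimality of the rate or the complexity of
decoding.

\begin{thebibliography}{99}
\bibitem{CGKS} B. Chor, E. Kushilevitz, O. Goldreich, and M. Sudan, ``Private
information retrieval,'' \emph{J. ACM}, vol. 45, no. 6, pp. 965--981, 1998.

\bibitem{SH} S. Song and M. Hayashi, ``Capacity of quantum private information
retrieval with colluding servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 67,
no. 8, pp. 5491--5508, 2021.

\bibitem{ASH} M. Allaix, S. Song, L. Holzbaur, T. Pllaha, M. Hayashi, and
C. Hollanti, ``On the capacity of quantum private information retrieval from
MDS-coded and colluding servers,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 40,
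no. 3, pp. 885--898, 2022.

\bibitem{Nsum} M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti, and
S. A. Jafar, ``$N$-sum box: An abstraction for linear computation over
many-to-one quantum networks,'' arXiv:2304.07561.

\bibitem{LJ} Y. Lu and S. A. Jafar, ``Quantum $X$-secure $T$-private information
retrieval from MDS coded storage with unresponsive and Byzantine servers,''
arXiv:2311.07829.

\bibitem{JJ} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private information
retrieval from MDS coded storage with Byzantine and unresponsive servers,''
\emph{IEEE Trans. Inf. Theory}, vol. 66, no. 12, pp. 7427--7438, 2020.

\bibitem{JSJ} Z. Jia, H. Sun, and S. A. Jafar, ``Cross subspace alignment and the
asymptotic capacity of $X$-secure $T$-private information retrieval,''
\emph{IEEE Trans. Inf. Theory}, vol. 65, no. 9, pp. 5783--5798, 2019.

\bibitem{NAU1} M. Nomeir, A. Aytekin, and S. Ulukus, ``Quantum $X$-secure
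$B$-Byzantine $T$-colluding private information retrieval,'' arXiv:2401.17252.

\bibitem{NAU2} M. Nomeir, A. Aytekin, and S. Ulukus, ``Byzantine-eavesdropper
alliance: How to achieve symmetric privacy in quantum $X$-secure $B$-Byzantine
$E$-eavesdropped $U$-unresponsive $T$-colluding PIR?'' arXiv:2412.06728.

\bibitem{AB} D. Aharonov and M. Ben-Or, ``Fault-tolerant quantum computation with
constant error,'' in \emph{Proc. 29th ACM STOC}, 1997, pp. 176--188.

\bibitem{CGL} R. Cleve, D. Gottesman, and H.-K. Lo, ``How to share a quantum
secret,'' \emph{Phys. Rev. Lett.}, vol. 83, pp. 648--651, 1999.

\bibitem{CS} A. R. Calderbank and P. W. Shor, ``Good quantum error-correcting
codes exist,'' \emph{Phys. Rev. A}, vol. 54, pp. 1098--1105, 1996.

\bibitem{Steane} A. Steane, ``Multiple-particle interference and quantum error
correction,'' \emph{Proc. R. Soc. Lond. A}, vol. 452, pp. 2551--2577, 1996.

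\bibitem{KL} E. Knill and R. Laflamme, ``Theory of quantum error-correcting
codes,'' \emph{Phys. Rev. A}, vol. 55, pp. 900--911, 1997.

\bibitem{GLZ} M. Grassl, S. Lu, and B. Zeng, ``Codes for simultaneous
transmission of quantum and classical information,'' arXiv:1701.06963.

\bibitem{GBP} M. Grassl, T. Beth, and T. Pellizzari, ``Codes for the quantum
erasure channel,'' \emph{Phys. Rev. A}, vol. 56, pp. 33--38, 1997.

\bibitem{Forney} G. D. Forney, ``On decoding BCH codes,'' \emph{IEEE Trans. Inf.
Theory}, vol. 11, no. 4, pp. 549--557, 1965.
\end{thebibliography}
\end{document}
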